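\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thalf}{\tfrac12}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Murmurations of binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

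\begin{document}
\begin{abstract}
We prove unconditionally that irreducible binary cubic forms, or equivalently orders in cubic fields, exhibit murmurations over primes of the size of the discriminant. The ratios conjecture predicts a murmuration density for this family, which we find in closed form. We confirm the prediction for half of all weights, namely those negated by an explicit Hankel transform. Assuming GRH, we confirm it for every weight when the primes are smaller than the discriminant by a power of its logarithm. The proofs rest on an exact identity: the predicted density is the Hankel transform of the murmuration density of the reducible forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

He, Lee, Oliver and Pozdnyakov \cite{HLOP} found numerically that the mean of $a_p$ over elliptic curves of similar conductor and given rank oscillates with $p$. Cowan \cite{cowan} showed that ratios conjectures predict such \emph{murmurations} in great generality. They have been proved in several harmonic families, where a trace formula or orthogonality of characters is available \cite{zubrilina,LOP,BBLLD}. Much less is known for geometric families in the sense of \cite{SaST}, although that is where the phenomenon was discovered. Sawin and Sutherland \cite{SS} treat elliptic curves ordered by height, but they sum over integers free of small prime factors, and leave the sum over primes as a conjecture. That sum is difficult because the murmuration is smaller than the bound which GRH gives for each member of the family.

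In this paper we prove murmurations over primes, at a fixed ratio of prime to discriminant, for the geometric family of binary cubic forms. To our knowledge this is the first such theorem for a geometric family over $\Q$ whose $L$-functions do not reduce to a harmonic family of characters.

Let $V(\Z)$ be the lattice of forms $f=ax_1^3+bx_1^2x_2+cx_1x_2^2+dx_2^3$, on which $g\in\mathrm{GL}_2(\Z)$ acts by $f(x)\mapsto f(xg)/\det g$. A sum over $f$ always runs over orbits of discriminant $D_f\neq0$, weighted by $1/\#\mathrm{Stab}(f)$. The irreducible orbits correspond to orders in cubic fields $K$. Put
\[
\lambda_f(p)\coloneqq\#\{x\in\mathbb{P}^1(\F_p):f(x)=0\}-1 .
\]
When $p^2\nmid D_f$, this is the $p^{\text{th}}$ coefficient of the degree $2$ Artin $L$-function $\zeta_K/\zeta$, whose root number is $1$. For a weight $\Phi$ on $\R^\times$, the murmuration sum is
\[
\fM_P(\Phi)\coloneqq\frac1P\sum_{P<p\leqslant2P}\log p\cdot\frac1p\sum_{f\text{ irreducible}}\sqrt p\,\lambda_f(p)\,\Phi\Big(\frac{D_f}{p}\Big).
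\]

Write $\tilde\Phi^\pm(w)\coloneqq\int_0^\infty\Phi(\pm t)t^{w-1}dt$, and let $\tilde\Phi$ be the row vector $(\tilde\Phi^+,\tilde\Phi^-)$. Put $X_j(s)\coloneqq\pi^{s-\frac12}\Gamma(\frac{1-s+j}2)/\Gamma(\frac{s+j}2)$. As explained in Section~\ref{sec:recipe}, the method of \cite{cowan} predicts that $\fM_P(\Phi)$ tends to
\[
\fR(\Phi)\coloneqq\frac1{2\pi i}\int_{(9/10)}\tilde\Phi(w)R(w)\,dw,
\]
where $R$ is the column vector
\begin{equation}\label{eq:R}
R(w)\coloneqq\frac{\zeta(2w)\zeta(2w-1)\zeta(3w-\frac32)}{12\,\zeta(\frac52-w)}\,X_0(\tfrac32-w)\begin{pmatrix}X_0(\frac32-w)\\3X_1(\frac32-w)\end{pmatrix}.
\end{equation}

Let $\cS$ be the space of smooth $\Phi$ with $t^j\Phi^{(j)}(t)\ll_{j,k}\min(|t|,|t|^{-1})^k$ for all $j,k$. Put $G(w)\coloneqq\Gamma(w-\frac16)\Gamma(w)^2\Gamma(w+\frac16)$. Define the \emph{Hankel transform} $\cH\Phi$ of $\Phi\in\cS$ by
\begin{equation}\label{eq:H}
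\widetilde{\cH\Phi}(w)=\tilde\Phi(1-w)\bH(w)\quad(\Re w>\tfrac16),\qquad
\bH(w)\coloneqq\frac{3^{3w-2}}{2\pi^{4w}}G(w)\begin{pmatrix}3\sin\pi w&\sin2\pi w\\3\sin2\pi w&3\sin\pi w\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Phi\in\cS$ and $\Psi\coloneqq\Phi-\cH\Phi$. For every $A>0$,
\[
\fM_P(\Psi)=\fR(\Psi)+O_{\Phi,A}\big((\log P)^{-A}\big).
\]
\end{theorem}

No hypothesis is assumed here. The transform $\cH$ is an involution on the space of $\Phi\in\cS$ with $\cH\Phi\in\cS$. Call $\Psi\in\cS$ \emph{anti-invariant} if $\cH\Psi=-\Psi$.

\begin{theorem}\label{thm:exist}
For every anti-invariant weight $\Psi$, the limit of $\fM_P(\Psi)$ exists and equals $\fR(\Psi)$. The restrictions of these weights to $t>0$ are dense in $L^2(0,\infty)$, and the limit is nonzero for some of them. In particular, there is a nonnegative $\Phi\in\cS$ such that $\fM_P(\Phi)\not\to0$.
\end{theorem}

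Under GRH we can treat every weight, provided that the ratio $y$ of prime to discriminant tends slowly to zero. Put $\Phi_y(t)\coloneqq\Phi(yt)$ and
\[
\br\coloneqq\frac{\pi^2\zeta(\frac13)}{9\,\Gamma(\frac23)^3}\begin{pmatrix}1\\\sqrt3\end{pmatrix}.
\]
The weight $\Phi_y$ selects about $p/y$ forms, so the natural average is $y\,\fM_P(\Phi_y)$.

\begin{theorem}\label{thm:GRH}
Assume GRH for the Dedekind zeta functions of cubic fields. Fix $\Phi\in\cS$ and $B>0$. For $(\log P)^{-B}\leqslant y\leqslant1$,
\[
y\,\fM_P(\Phi_y)=y\,\fR(\Phi_y)+O(y\log^2P)=\tilde\Phi(\tfrac56)\br\;y^{\frac16}+y^{\frac12}\Pi(\log y)+O(y\log^2P),
\]
where $\Pi$ is a polynomial of degree at most $2$ depending only on $\Phi$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three parts.
\begin{itemize}
\item The sum of $\lambda_f(p)$ over all forms obeys a summation formula which is self-dual exactly when $|D_f|\asymp p$. For the weight $\Psi$, it expresses the irreducible forms in terms of the reducible ones.
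\item The reducible forms involve only quadratic characters, and their murmuration density $Q$ can be computed.
\item The density $Q$ is not self-dual. Its Hankel transform is exactly the predicted density $R$.
\end{itemize}

We do not prove the whole prediction. The method says nothing about weights with $\cH\Phi=\Phi$, and it counts orders, not fields. Nor does it settle the case of elliptic curves. For the quadratic twists of a fixed curve, Poisson summation is also self-dual at the murmuration scale, but nothing plays the role of the reducible forms.

Earlier work on this family concerns primes smaller than the discriminant by a power. The Katz--Sarnak one-level density for cubic fields was proved, with a local condition, for Fourier support in $(-\frac25,\frac25)$ by Shankar, S\"odergren and Templier \cite{SST}. Recently Ahlquist \cite{ahlquist} reached $(-1,1)$ under GRH. Murmurations occur at the endpoint $1$. Cho, Fiorilli, Lee and S\"odergren \cite{CFLS} worked out the ratios conjecture for cubic fields. For small support they found a term coming from the secondary term $X^{5/6}$ in the Davenport--Heilbronn theorem, and this corresponds to the term $y^{1/6}$ above.

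Our summation formula combines Shintani's functional equation \cite{shintani} with the Ohno--Nakagawa theorem \cite{ohno,nakagawa}. The reflection identity behind it is of the discriminant-reducing kind studied by O'Dorney \cite{odorney}, whose method we use, and we claim no novelty for it. The double Dirichlet series in Section~\ref{sec:quad} is Shintani's \cite{shintani2}. Extracting a main term from square frequencies follows Soundararajan \cite{sound}, and, for murmurations, \cite{LOP}.

Section~\ref{sec:dens} derives $R$ and proves its duality with $Q$. Section~\ref{sec:all} proves the summation formula. Section~\ref{sec:quad} evaluates the contribution of the reducible forms. Section~\ref{sec:irr} proves the three theorems.

\section{Murmuration densities}\label{sec:dens}

\subsection{Irreducible forms --- Ratios conjecture}\label{sec:recipe}

This subsection is heuristic. It explains where \eqref{eq:R} comes from, and no proof depends on it.

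The function $L=\zeta_K/\zeta$ satisfies $L(s)=|d_K|^{\frac12-s}X_\pm(s)L(1-s)$, where $\pm$ is the sign of $d_K$, $X_+=X_0^2$ and $X_-=X_0X_1$. In the recipe of \cite{CS}, the term which \cite{cowan} identifies as the source of murmurations replaces $\sum_p\lambda_K(p)p^{-s}\log p$ by
\[
|d_K|^{\frac12-s}X_\pm(s)\prod_\ell\Big(1-\frac1\ell\Big)^{-1}\frac{L_\ell(1-s)}{L_\ell(s)} .
\]
Each local factor is then averaged over the family. By \cite{DW}, the sum of $|D_f|^{-w}$ over the orders of $K$ is
\[
|d_K|^{-w}\zeta(4w)\zeta(6w-1)\zeta_K(2w)/\zeta_K(4w).
\]
The sum over $K$ thus has a pole at $s=\frac32-w$, and $R(w)$ is its residue.

The Davenport--Heilbronn densities are $\frac1{12}$ and $\frac14$ at infinity. At $\ell$ they are $1-\frac1\ell$ times $\frac16,\frac12,\frac13,\frac1\ell,\frac1{\ell^2}$ for the five splitting types. With $u=\ell^{\frac12-w}$, $v=\ell^{w-\frac32}$ and $z=\ell^{-2w}$, the Euler factor of the residue is therefore
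\begin{multline*}
\frac1{(1-z^2)(1-\ell z^3)}\bigg[\frac{(1+z)^3(1-v)^2}{6(1-u)^2}+\frac{(1+z)(1+z^2)(1-v^2)}{2(1-u^2)}+\frac{(1+z^3)(1+v+v^2)}{3(1+u+u^2)}\\
+\frac{(1+z)^2(1-v)}{\ell(1-u)}+\frac{1+z}{\ell^2}\bigg]=\frac{1-v/\ell}{(1-z)(1-u^2)(1-u^3)} .
\end{multline*}
This gives \eqref{eq:R}.

\subsection{Duality with the reducible density}

Define
\begin{equation}\label{eq:Q}
Q(w)\coloneqq\frac{\zeta(2w)\zeta(2w-1)\zeta(3w-\frac12)}{4\,\zeta(w+\frac32)}\begin{pmatrix}X_0(\frac32-w)\\X_1(\frac32-w)\end{pmatrix},\qquad
S(w)\coloneqq\frac{\zeta(2w)^3\zeta(6w-1)}{6\,\zeta(4w)^2}\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
In Section~\ref{sec:quad}, $Q$ will appear as the murmuration density of the reducible forms, and $S$ as the zeta function of the forms with three rational roots.

Put $\theta\coloneqq\frac\pi2(w-\frac12)$ and $m(w)\coloneqq\frac12 3^{3w-1}\pi^{-4w}G(w)$. Then
\[
\bH(w)=m(w)\cos2\theta\begin{pmatrix}1&-\frac23\sin2\theta\\-2\sin2\theta&1\end{pmatrix}.
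\]
This is holomorphic for $\Re w>\frac16$, and of polynomial growth in vertical strips. The reflection formula for $\Gamma$ and direct substitution give
\begin{equation}\label{eq:Hfacts}
\bH(1-w)\bH(w)=I,\qquad\bH(\thalf)=I,\qquad\bH(1)=0,\qquad\bH(\tfrac56)\br=0 .
\end{equation}
From now until the end of Section~\ref{sec:proof}, we fix $\Phi\in\cS$ and $\Psi=\Phi-\cH\Phi$. By Mellin inversion and \eqref{eq:Hfacts},
\begin{gather}
t^j\Psi^{(j)}(t)\ll_{j,k}|t|^{-\frac15}(1+|t|)^{-k},\label{eq:decay}\\
\tilde\Psi(1-w)\bH(w)=-\tilde\Psi(w),\quad\tilde\Psi(\thalf)=0,\quad\tilde\Psi(1)=\tilde\Phi(1),\quad\tilde\Psi(\tfrac56)\br=\tilde\Phi(\tfrac56)\br.\label{eq:Psi}
\end{gather}

\begin{proposition}\label{prop:dual}
We have $R(1-w)=\bH(w)Q(w)$.
\end{proposition}

\begin{proof}
We use $X_0(1-s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2$, and the same formula with a sine for $X_1$. Put $\mathcal Z\coloneqq\zeta(2w)\zeta(2w-1)\zeta(3w-\frac12)/\zeta(w+\frac32)$. Then $Q=\frac12(2\pi)^{\frac12-w}\Gamma(w-\frac12)\mathcal Z\cdot(\cos\theta,\sin\theta)^{\mathsf T}$. The triple angle formula gives
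\[
\bH(w)Q(w)=\frac{m(w)}6(2\pi)^{\frac12-w}\Gamma(w-\thalf)\cdot\mathcal Z\cos2\theta\sin3\theta\begin{pmatrix}\cot\theta\\-3\end{pmatrix}.
\]
In $R(1-w)$, apply $\zeta(1-s)=X_0(1-s)\zeta(s)$ with $s=2w-1$, $2w$ and $3w-\frac12$, and use $X_0(\frac12+w)=1/X_0(\frac12-w)$. This gives
\[
R(1-w)=\frac{(2\pi)^{\frac52-5w}}3\,\frac{\Gamma(2w-1)\Gamma(2w)\Gamma(3w-\frac12)}{\Gamma(w+\frac12)^2}\cdot\mathcal Z\cos2\theta\sin3\theta\begin{pmatrix}\cot\theta\\-3\end{pmatrix}.
\]
By the duplication and triplication formulas, the quotient of gamma functions is $2^{4w-4}3^{3w-1}\pi^{-2}\Gamma(w-\frac12)G(w)$. Hence the two expressions agree.
\end{proof}

We next put the prediction in the shape in which it will emerge from the arithmetic.

\begin{proposition}\label{prop:shape}
The function $\tilde\Psi(Q+2S)$ has at most a simple pole at $w=\frac12$, and
\[
\fR(\Psi)=\tilde\Phi(\tfrac56)\br-\Res_{w=\frac12}\tilde\Psi(Q+2S)-\frac1{2\pi i}\int_{(3/4)}\tilde\Psi Q\,dw .
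\]
\end{proposition}

\begin{proof}
In $0\leqslant\Re w<1$, the poles of $R$ are at $\frac56$ and $\frac12$. We have
\[
X_0(\tfrac23)=\zeta(\tfrac23)/\zeta(\tfrac13)=(2\pi)^{\frac23}/\Gamma(\tfrac23),\qquad X_1(\tfrac23)=X_0(\tfrac23)/\sqrt3,
\]
so the residue at $\frac56$ is $\br$. By Proposition~\ref{prop:dual} and \eqref{eq:Psi}, $(\tilde\Psi R)(1-w)=-(\tilde\Psi Q)(w)$. Moving the contour to $\Re w=\frac14$ therefore gives
\[
\fR(\Psi)=\tilde\Phi(\tfrac56)\br+\Res_{w=\frac12}\tilde\Psi Q-\frac1{2\pi i}\int_{(3/4)}\tilde\Psi Q\,dw .
\]
It remains to prove the first assertion, and that $\tilde\Psi(Q+S)$ has residue $0$ at $\frac12$.

Write $w=\frac12+h$, $\kappa\coloneqq1/(48\zeta(2))$ and $\nu\coloneqq\zeta'(2)/\zeta(2)$, and let $\gamma$ be Euler's constant. Up to $O(h^{-1})$,
\[
S^+=\kappa h^{-3}\big(1+(6\gamma-2\nu)h\big),\quad Q^+=-2\kappa h^{-3}\big(1+(4\gamma+\log2\pi-\nu)h\big),\quad Q^-=-\pi\kappa h^{-2}.
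\]
So $Q+2S=O(h^{-2})$, and the first assertion follows from $\tilde\Psi(\frac12)=0$. Moreover $Q+S=u_3h^{-3}+u_2h^{-2}+O(h^{-1})$, where
\[
u_3=-\kappa\begin{pmatrix}1\\0\end{pmatrix},\qquad u_2=-\kappa\begin{pmatrix}2\gamma+2\log2\pi\\\pi\end{pmatrix}.
\]
Write $\tilde\Psi=a_1h+a_2h^2+\cdots$. The first relation in \eqref{eq:Psi} gives $2a_2=a_1\bH'(\frac12)$, so the residue in question is $a_1(u_2+\frac12\bH'(\frac12)u_3)$. We have $\frac{\Gamma'}\Gamma(\frac12)=-\gamma-2\log2$ and $\frac{\Gamma'}\Gamma(\frac13)+\frac{\Gamma'}\Gamma(\frac23)=-2\gamma-3\log3$. Hence the first column of $\bH'(\frac12)$ is $(-4\gamma-4\log2\pi,\,-2\pi)^{\mathsf T}$, and $u_2+\frac12\bH'(\frac12)u_3=0$.
\end{proof}

\section{All cubic forms}\label{sec:all}

In this section $p\geqslant5$ is prime. We regard $\lambda\colon f\mapsto\lambda_f(p)$ as a function on $V(\F_p)$. Let $T$ be the indicator function of the multiples of cubes of linear forms in $V(\F_p)$, including $0$.

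\subsection{Reflection}

Let $V^*(\Z)$ be the sublattice on which $3\mid b$ and $3\mid c$. Put $c_N\coloneqq3$ for $N>0$ and $c_N\coloneqq1$ for $N<0$. For a $\mathrm{GL}_2(\F_p)$-invariant function $\phi$ on $V(\F_p)$, define
\[
h(N;\phi)\coloneqq\sum_{D_f=N}\phi(f),\qquad h^*(N;\phi)\coloneqq\frac1{c_N}\sum_{f\in V^*(\Z),\ D_f=-27N}\phi(f).
\]
Both vanish unless $N\in\Z$. The Ohno--Nakagawa theorem \cite{nakagawa}, \cite[Thm.~1.1]{odorney} states that
\begin{equation}\label{eq:ON}
h^*(N;1)=h(N;1)\qquad(N\neq0).
\end{equation}

\begin{proposition}\label{prop:reflect}
For all $N\neq0$ we have $h^*(p^2N;T)=h(N;\lambda)$ and $h(p^2N;T)=h^*(N;\lambda)$.
\end{proposition}

\begin{proof}
We use the correspondence between forms and cubic rings, and the following facts from \cite[\S3]{BST}.
\begin{itemize}
\item The subrings of index $p$ correspond to the zeros of the form in $\mathbb P^1(\F_p)$. Explicitly, $(pa,b,c,d)$ has the subring $(a,b,pc,p^2d)$. So the subring has $T=0$ exactly when the zero is simple.
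\item A ring which is not maximal at $p$ has exactly one overring of index $p$, unless its form is $pf_0$. In that case it has $1+\lambda(f_0)$ of them.
\end{itemize}
Hence the rings of discriminant $p^2N$ which are not maximal at $p$ have total weight
\begin{equation}\label{eq:nonmax}
h(N;1+\lambda)-h(N/p^2;\lambda).
\end{equation}
Membership of $V^*(\Z)$ is a condition at $3$, so the same holds for $h^*$.

Suppose first that $p\nmid N$. A ring of discriminant $p^2N$ is either of index $p$ in a ring unramified at $p$, in which case $T=0$, or maximal and totally ramified at $p$, in which case $T=1$. So $h(p^2N;1)=h(N;1)+h(N;\lambda)+h(p^2N;T)$, and likewise for $h^*$. By \eqref{eq:ON},
\begin{equation}\label{eq:twosides}
h(N;\lambda)-h^*(p^2N;T)=h^*(N;\lambda)-h(p^2N;T).
\end{equation}
Now fix $N$ and let $p\nmid6N$ vary. For an \'etale cubic algebra $L$ unramified at $p$, let $\lambda_L(p)$ be the number of fixed points of Frobenius minus $1$. We claim that $h^*(p^2N;T)$ is a fixed finite linear combination of the $\lambda_L(p)$ with $\operatorname{disc}L\in N\Q^{\times2}$.

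Let $M$ be the Galois module of order $3$ given by the character of $\Q(\sqrt{-3N})$. Its Tate dual $M'$ is given by that of $\Q(\sqrt N)$. Each $x\in H^1(\Q,M)$ defines a cubic algebra $L_x$ of discriminant in $-3N\Q^{\times2}$, and each such algebra $L$ arises $2\,\#H^0(\Q,M)/\#\mathrm{Aut}(L)$ times. Thus, up to a factor depending only on $N$,
\[
h^*(p^2N;T)=\sum_{x\in H^1(\Q,M)}\prod_\ell u_\ell(x).
\]
For $\ell\neq p$, the function $u_\ell$ on $H^1(\Q_\ell,M)$ counts the orders of $L_x\otimes\Q_\ell$ whose form lies in $V^*(\Z_\ell)$ and whose discriminant has the valuation of $27N$. It does not depend on $p$. For $\ell\nmid6Np$ it is the indicator function $1_{\rm ur}$ of the unramified classes. Finally $u_p=1-1_{\rm ur}$.

Poitou--Tate duality gives the Poisson summation formula \cite[\S2]{odorney}
\[
\sum_{x\in H^1(\Q,M)}\prod_\ell u_\ell(x)=C_M\sum_{x'\in H^1(\Q,M')}\prod_\ell\hat u_\ell(x'),\qquad
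\hat u_\ell(x')\coloneqq\sum_{x\in H^1(\Q_\ell,M)}\frac{u_\ell(x)e^{2\pi i\langle x,x'\rangle}}{\#H^0(\Q_\ell,M)}.
\]
Here $\langle\,,\rangle$ is the local Tate pairing and $C_M$ depends only on $M$. For $\ell\nmid6N$ the function $1_{\rm ur}$ is its own transform. By the local Euler characteristic formula, $\hat u_p=\#H^0(\Q_p,M')\,\delta_0-1_{\rm ur}$. This vanishes on ramified classes. On unramified classes it equals $2$, $0$ or $-1$, according as Frobenius acts on $L_{x'}$ with order $1$, $2$ or $3$. That is, it equals $\lambda_{L_{x'}}(p)$. Only the finitely many $x'$ unramified outside $6N$ contribute, and the claim follows.

In the same way, $h(p^2N;T)$ is a fixed combination of the $\lambda_L(p)$ with $\operatorname{disc}L\in-3N\Q^{\times2}$. So the left side of \eqref{eq:twosides} involves only the square class of $N$, and the right side only that of $-3N$. The Artin characters $\lambda_L$ of all these algebras are linearly independent. Indeed, the character of a cubic field shares no irreducible constituent with that of any other cubic algebra. The two remaining characters are $1+\chi$ and $1+\chi'$, with $\chi\neq\chi'$ of order at most $2$. By Chebotarev's theorem, both sides of \eqref{eq:twosides} vanish.

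Suppose now that $p\mid N$. No ring of discriminant $p^2N$ is maximal at $p$. Let $\sigma$ count the simple zeros of a form. The rings with $T=0$ have total weight $h(N;\sigma)$. On forms with $p\mid D_f$ we have
\[
1+\lambda-\sigma=\lambda+T=1+p\,\delta_0,
\]
as one checks for a double zero, a triple zero and the zero form. Put $k(N)\coloneqq h(N;1)+p\,h(N/p^4;1)$. Then \eqref{eq:nonmax} and \eqref{eq:ON} give
\[
h^*(p^2N;T)=k(N)-h^*(N/p^2;\lambda),\qquad h(N;\lambda)=k(N)-h(N;T),
\]
and the same with $h$ and $h^*$ exchanged. The two subtracted terms vanish if $p^2\nmid N$. Otherwise they are equal by induction on the valuation of $N$ at $p$.
\end{proof}

\subsection{The summation formula}

Let $\xi(w;\phi)$ be the column vector with entries $\sum_{N>0}h(\pm N;\phi)N^{-w}$, and define $\xi^*$ from $h^*$ in the same way. Put
\[
\hat\phi(f')\coloneqq p^{-4}\sum_{f\in V(\F_p)}\phi(f)e^{2\pi i[f,f']/p},\qquad[f,f']\coloneqq ad'-\tfrac13bc'+\tfrac13cb'-da'.
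\]

\begin{theorem}[Shintani \cite{shintani}, Datskovsky--Wright \cite{DW}, Taniguchi--Thorne \cite{TT}]\label{thm:shintani}
The function $(w-1)(w-\frac56)\xi(w;\phi)$ is entire of finite order, and $\xi(1-w;\phi)=p^{4w}\bH(w)\xi^*(w;\hat\phi)$. Moreover
\[
\Res_{w=1}\xi(w;\phi)=\frac{\pi^2}{72}\mathcal A(\phi)\begin{pmatrix}1\\3\end{pmatrix}+\frac{\pi^2}{24}\mathcal B(\phi)\begin{pmatrix}1\\1\end{pmatrix},\qquad\Res_{w=\frac56}\xi(w;\phi)=\mathcal C(\phi)\,\br .
\]
Here $\mathcal A$, $\mathcal B$ and $\mathcal C$ are the means of $\phi$ for three probability measures on $V(\Z_p)$. These are proportional to Haar measure, to $|b|_p$ times Haar measure on $\{a=0\}$, and to $|a|_p^{-2/3}$ times Haar measure.
\end{theorem}

The usual matrix in the functional equation becomes $\bH$ because of the sign change and the factor $c_N$ in the definition of $h^*$.

\begin{proposition}\label{prop:sum}
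For every prime $p\geqslant5$,
\[
\sum_f\lambda_f(p)\Psi\Big(\frac{D_f}p\Big)=\frac{\pi^2}{24}\,p\int_\R\Phi(t)\,dt+\sqrt p\;\tilde\Phi(\tfrac56)\br+O(1).
\]
\end{proposition}

\begin{proof}
We have $[f,(ux_1+vx_2)^3]=f(v,-u)$. So the indicator function of $f(v,-u)=0$ has transform $p^{-1}$ on the line spanned by $(ux_1+vx_2)^3$, and $0$ elsewhere. Summing over $\mathbb P^1(\F_p)$ and subtracting $\hat1=\delta_0$ gives $\hat\lambda=p^{-1}T$. Since $T$ is supported on forms with $p^2\mid D_f$, Theorem~\ref{thm:shintani} and Proposition~\ref{prop:reflect} give
\begin{equation}\label{eq:FE}
\xi(1-w;\lambda)=p^{2w-1}\bH(w)\xi(w;\lambda).
\end{equation}
For fixed $a,b,c$, the mean of $\lambda$ over $d$ is $1$ if $p\mid a$ and $0$ otherwise. Hence $\mathcal A(\lambda)=p^{-1}$, $\mathcal B(\lambda)=1$ and $\mathcal C(\lambda)=p^{-\frac13}$.

Now write $\sum_f\lambda_f(p)\Phi(D_f/p)=\frac1{2\pi i}\int_{(2)}\tilde\Phi(w)\xi(w;\lambda)p^w\,dw$, and move the contour to $\Re w=-1$. This is justified by Phragm\'en--Lindel\"of. The residues give the right hand side of the proposition. By \eqref{eq:FE} and \eqref{eq:H}, the new integral is $\sum_f\lambda_f(p)\,\cH\Phi(D_f/p)$.
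\end{proof}

\section{Quadratic characters}\label{sec:quad}

A form with a marked rational root is equivalent to $x_2(bx_1^2+cx_1x_2+dx_2^2)$. Its discriminant is $b^2n$, where $n=c^2-4bd$, and $\lambda_f(p)=1+(\frac np)$ when $p\nmid 2b$. The stabilizer of the root is $\{\pm1\}^2\ltimes\Z$. So the marked forms with given $n$ and given $|b|$, which from now on we call $b$, have total weight $\frac12\rho_b(n)$, where
\[
\rho_b(n)\coloneqq\#\{c\bmod2b:c^2\equiv n\bmod4b\}.
\]
If $n$ is a square, the form has three markings, and $\lambda_f(p)=2$ unless $p^2\mid D_f$. Forms with $p^2\mid D_f$ are negligible by \eqref{eq:decay}. Thus
\begin{equation}\label{eq:red}
\sum_{f\text{ reducible}}\lambda_f(p)\Psi\Big(\frac{D_f}p\Big)=\Sigma_0(p)+\Sigma_1(p)+O(1),
\end{equation}
where, with $b\geqslant1$ and $n\neq0$,
\[
\Sigma_0(p)\coloneqq\Big(\frac12\sum_{b,\,n}-\frac16\sum_{b,\,n=\square}\Big)\rho_b(n)\Psi\Big(\frac{b^2n}p\Big),\qquad
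\Sigma_1(p)\coloneqq\frac12\sum_{b,\,n\neq\square}\rho_b(n)\leg np\Psi\Big(\frac{b^2n}p\Big).
\]

We use three standard facts. Let $\Delta$ denote a fundamental discriminant or $1$. If $\rho_b(n)\neq0$ then $n=\Delta k^2$, and by \cite[Prop.~3]{zagier},
\begin{equation}\label{eq:zagier}
\sum_b\frac{\rho_b(n)}{b^s}=\frac{\zeta(s)L(s,\chi_\Delta)}{\zeta(2s)}\sum_{e\mid k}\frac{\mu(e)\chi_\Delta(e)}{e^s}\sigma_{1-2s}\Big(\frac ke\Big).
\end{equation}
By Heath-Brown \cite[Cor.~3, Thm.~2]{HB}, for $|a_n|\leqslant1$ and $\Re s\geqslant\frac12$,
\begin{gather}
\sum_{1<|\Delta|\leqslant D}\Big|\sum_{n\leqslant N}a_n\chi_\Delta(n)\Big|^2\ll(DN)^\eps(D+N)N,\label{eq:sieve}\\
\sum_{1<|\Delta|\leqslant D}|L(s,\chi_\Delta)|\ll D^{1+\eps}|s|.\label{eq:moment}
\end{gather}

\subsection{Gauss sums}

Let $e(x)\coloneqq e^{2\pi ix}$ and $\hat F(x)\coloneqq\int_\R F(t)e(-xt)\,dt$. For odd $k>0$, let $\epsilon_k$ be $1$ or $i$ according as $k\equiv1$ or $3\bmod4$. In this subsection $p$ is either $1$ or a prime not dividing $2b$. For Schwartz $F$, Poisson summation modulo $4bp$ gives
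\begin{equation}\label{eq:poisson}
\frac12\sum_{n\in\Z}\rho_b(n)\leg npF\Big(\frac np\Big)=\frac{\sqrt p}4\sum_{q\mid4b}\frac1{\sqrt q}\sum_{\substack{r\in\Z\\(r,q)=1}}G_p(r,q)\hat F\Big(\frac rq\Big),
\end{equation}
where
\[
G_p(r,q)\coloneqq\frac{\epsilon_p}{\sqrt q}\leg{rq}p\sum_{c\bmod q}e\Big(\frac{r\bar pc^2}q\Big).
\]
We have $|G_p(r,q)|\leqslant\sqrt2$ and $G_p(-r,q)=\overline{G_p(r,q)}$. For $r>0$ coprime to $p$, the evaluation of quadratic Gauss sums and quadratic reciprocity give
\begin{equation}\label{eq:gauss}
G_p(r,q)=\begin{cases}\frac{1+i}2\big(\frac r{pq}\big)+\frac{1-i}2\big(\frac{-r}{pq}\big)&q\text{ odd},\\0&q\equiv2\bmod4,\\(1+i)\epsilon_r^{-1}\big(\frac{pq}r\big)&4\mid q.\end{cases}
\end{equation}
Let $\omega(q)$ be $1$, $0$ and $2$ in these three cases. Put $G^0(\pm j^2,q)\coloneqq\frac{1\pm i}2\omega(q)$ for $j\geqslant1$, and $G^0(r,q)\coloneqq0$ for other $r$. For fixed $r\neq0$, in each case of \eqref{eq:gauss}, $G_p-G^0$ is a bounded combination of at most two nonprincipal characters modulo $4|r|$ or $|r|$, evaluated at $pq$. They are induced by the characters of $\Q(\sqrt{\pm r})$.

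Put $g^\pm(w)\coloneqq4^{-w}(2\pi)^{w-1}\Gamma(1-w)(\sin\frac{\pi w}2\pm\cos\frac{\pi w}2)$. Define column vectors $Z_b$ and $Q_b$ by
\[
Z_b^\pm(w)\coloneqq\frac12\sum_{n\geqslant1}\frac{\rho_b(\pm n)}{n^w},\qquad
Q_b^\pm(w)\coloneqq4^{w-1}g^\pm(w)\sum_{q\mid4b}\omega(q)q^{\frac12-w}\sum_{\substack{j\geqslant1\\(j,q)=1}}j^{2w-2},
\]
and by analytic continuation. Let $Z_b^\square$ be the part of $Z_b$ in which $\pm n$ is a square. Let $Z(s,w)$, $Q(s,w)$ and $Z^\square(s,w)$ be the sums of these three vectors against $b^{-s}$.

\begin{lemma}\label{lem:euler}
We have
\[
Q^\pm(s,w)=g^\pm(w)\frac{\zeta(s)\zeta(2-2w)\zeta(s+w-\frac12)}{\zeta(s-w+\frac32)},\qquad
Z^\square(s,w)=\frac{\zeta(s)^2\zeta(2w)\zeta(2s+2w-1)}{2\,\zeta(2s)\zeta(s+2w)}\begin{pmatrix}1\\0\end{pmatrix}.
\]
In particular $Q(2w,w)=Q(w)$ and $Z^\square(2w,w)=3S(w)$. For each $b$, the function $Q_b+Z_b^\square$ is holomorphic at $w=\frac12$.
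\end{lemma}

\begin{proof}
Put $\alpha=\ell^{2w-2}$ and $\beta=\ell^{\frac12-s-w}$. At an odd prime $\ell$, the sum over $b,q,j$ has Euler factor $(1-\ell^{-s})^{-1}$ times
\[
\frac1{1-\alpha}+\frac\beta{1-\beta}=\frac{1-\alpha\beta}{(1-\alpha)(1-\beta)} .
\]
At $\ell=2$ the numerator $\beta$ on the left is replaced by $\alpha^{-1}$. This multiplies the right side by $\alpha^{-1}=4^{1-w}$. The first formula follows, and the second follows from \eqref{eq:zagier}.

By the functional equation, $g^\pm(w)\zeta(2-2w)=\frac14X_j(\frac32-w)\zeta(2w-1)$, with $j=0$ for $+$ and $j=1$ for $-$. This gives $Q(2w,w)=Q(w)$.

Finally $g^+(\frac12)=\frac12$ and $g^-(\frac12)=0$. So the residues of $Q(s,w)$ and $Z^\square(s,w)$ at $w=\frac12$ are $\mp\frac14\zeta(s)^2\zeta(s+1)^{-1}(1,0)^{\mathsf T}$. Compare coefficients of $b^{-s}$.
\end{proof}

\subsection{The sum \texorpdfstring{$\Sigma_0$}{Sigma 0}}

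\begin{proposition}\label{prop:sigma0}
We have
\[
\Sigma_0(p)=\frac{\pi^2}{24}\,p\int_\R\Phi(t)\,dt+\sqrt p\,\Res_{w=\frac12}\tilde\Psi(Q+2S)+O(p^{0.45}).
\]
\end{proposition}

\begin{proof}
Put $W\coloneqq Z-Q-Z^\square$, a function of $(s,w)$. We show that $(s-1)(w-1)W$ is holomorphic and of polynomial growth in three tubes, in each of which we take $\Re s<20$.
\begin{itemize}
\item $\Re s>10$ and $-0.1<\Re w<1.1$. Each $Z_b$ is a combination of Hurwitz zeta functions modulo $4b$, with one simple pole, at $w=1$, and the sum over $b$ converges. By Lemma~\ref{lem:euler}, $Q+Z^\square$ has only a simple pole along $w=1$.
\item $\Re s>0.6$ and $1<\Re w<1.1$. By \eqref{eq:zagier} and \eqref{eq:moment}, the sum over $n$ defining $(s-1)(Z-Z^\square)$ converges absolutely. Lemma~\ref{lem:euler} handles $(s-1)Q$.
\item $\Re(s+w)>1.1$ and $-0.1<\Re w<0$. Lemma~\ref{lem:euler} handles $Z^\square$. Hurwitz's formula, which is the Mellin transform of \eqref{eq:poisson} with $p=1$, reads
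\[
Z_b^\pm(w)=\frac{(2\pi)^{w-1}\Gamma(1-w)}4\sum_{q\mid4b}q^{\frac12-w}\sum_{\substack{r\neq0\\(r,q)=1}}G_1(r,q)|r|^{w-1}e\Big(\mp\frac{\operatorname{sgn}(r)(1-w)}4\Big).
\]
Replacing $G_1$ by $G^0$ here gives $Q_b^\pm(w)$. In the difference, sum first over $b$ and $q$. By \eqref{eq:gauss} this produces $\zeta(s)L(s+w-\frac12,\chi)$, with $\chi$ induced by a nontrivial character of $\Q(\sqrt{\pm r})$. The sum over $r$ then converges absolutely by \eqref{eq:moment}.
\end{itemize}
The union of the three tubes is connected. By Bochner's theorem \cite[Thm.~2.5.10]{hormander}, a holomorphic function on it extends to its convex hull. A bounded function keeps its bound, so dividing by a power of $(s+1)(w+1)$ shows that polynomial growth is kept too. The points $(0.6,1)$ and $(1.1,0)$ lie in the closure of the base. Hence the hull contains $(2w,w)$ for $0.44<\Re w<1.1$.

By Mellin inversion,
\[
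\Sigma_0(p)=\frac1{2\pi i}\int_{(1.05)}\tilde\Psi(w)\big(Z(2w,w)-S(w)\big)p^w\,dw .
\]
Move the contour to $\Re w=0.45$. The mean of $\rho_b$ is $\frac12$, so both entries of $Z(2w,w)$ have residue $\frac14\zeta(2)$ at $w=1$. Since $\tilde\Psi(1)=\tilde\Phi(1)$, this gives the first term. The only other pole is at $\frac12$, where we write $Z-S=Q+2S+W$. The function $W(2w,w)$ has at most a simple pole there, which is cancelled by $\tilde\Psi(\frac12)=0$. By Proposition~\ref{prop:shape} the remaining pole is at most simple, and it gives the second term.
\end{proof}

\subsection{The sum \texorpdfstring{$\Sigma_1$}{Sigma 1}}

This is the only step in which we average over $p$. Put $\Theta(\Delta)\coloneqq\max_{x\leqslant2P}|\sum_{p\leqslant x}\chi_\Delta(p)\log p|$.

\begin{lemma}\label{lem:BV}
For fixed $0<\delta<1$ and $A>0$,
\[
\sum_{1<|\Delta|\leqslant P^{1-\delta}}|\Delta|^{-\frac12}\Theta(\Delta)\ll P(\log P)^{-A}.
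\]
\end{lemma}

\begin{proof}
It suffices to show that $\sum_{1<|\Delta|\leqslant D}\Theta(\Delta)\ll D^{\frac12}P(\log P)^{-A-1}$ for $D\leqslant P^{1-\delta}$. Let $C$ be large in terms of $A$. For $D\leqslant(\log P)^C$ this follows from the Siegel--Walfisz theorem.

For larger $D$, apply Vaughan's identity as in \cite[Ch.~28]{davenport}, with both parameters equal to $U\coloneqq P^{\delta/4}$. Prime powers contribute $O(DP^{\frac12})$. By P\'olya--Vinogradov, the Type I sums contribute $O(D^{\frac32}U^2\log^3P)$. Both are acceptable.

The Type II sums split into bilinear forms of lengths $N_1,N_2\gg U$ with $N_1N_2\ll P$ and divisor-bounded coefficients. Separating the variables costs a logarithm, and we then apply Cauchy--Schwarz. If $D>U^{\frac13}$, then \eqref{eq:sieve} gives
\[
\ll P^{\frac12+\eps}\big(D+(DP/U)^{\frac12}+P^{\frac12}\big)\ll D^{\frac12}P^{1-\delta/30}.
\]
If $D\leqslant U^{\frac13}$, use instead
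\[
\sum_{1<|\Delta|\leqslant D}\Big|\sum_{n\leqslant N}a_n\chi_\Delta(n)\Big|^2\ll(N+D^2\log D)\sum_n|a_n|^2,
\]
which follows from duality and P\'olya--Vinogradov. This gives $P(\log P)^{O(1)}$, which is acceptable since $D>(\log P)^C$.
\end{proof}

\begin{proposition}\label{prop:sigma1}
For every $A>0$,
\[
\frac1P\sum_{P<p\leqslant2P}\frac{\log p}{\sqrt p}\,\Sigma_1(p)=\frac1{2\pi i}\int_{(3/4)}\tilde\Psi Q\,dw+O\big((\log P)^{-A}\big).
\]
\end{proposition}

\begin{proof}
Let $\eta\coloneqq\frac1{100}$. Use a smooth cutoff to write $\Psi=\Psi_0+\Psi_1$, with $\Psi_0$ supported on $|t|\leqslant2P^{-\eta}$ and $\Psi_1$ supported on $|t|\geqslant P^{-\eta}$. Both satisfy \eqref{eq:decay} uniformly in $P$.

\emph{Small $n$.} Consider the terms with weight $\Psi_0$, and those with weight $\Psi_1$ and $b>P^\eta$. Up to a negligible error, they have $|n|\leqslant P^{1-\eta/2}$. Put $\sigma\coloneqq1+1/\log P$, so that $\Psi_i(t)$ and $t\Psi_i'(t)$ are $O(|t|^{-\sigma/2})$. By \eqref{eq:zagier}, $\sum_b\rho_b(n)b^{-\sigma}\ll\log^4P$. Write $n=\Delta k^2$ and sum by parts over $p$. These terms contribute
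\[
\ll\frac{\log^4P}P\sum_{k\leqslant P}\frac1k\sum_{1<|\Delta|\leqslant P^{1-\eta/2}}\frac{\Theta(\Delta)}{|\Delta|^{\frac12}},
\]
which is acceptable by Lemma~\ref{lem:BV}.

\emph{Large $n$.} There remain the terms with weight $\Psi_1$ and $b\leqslant P^\eta$. We first include the squares $n$. By \eqref{eq:poisson}, the sum over all $n$, divided by $\sqrt p$, is
\begin{equation}\label{eq:dualsum}
\sum_{b\leqslant P^\eta}\frac1{4b^2}\sum_{q\mid4b}\frac1{\sqrt q}\sum_{\substack{r\neq0\\(r,q)=1}}G_p(r,q)\hat\Psi_1\Big(\frac r{qb^2}\Big).
\end{equation}
A dyadic decomposition gives $\hat\Psi_1(x)\ll_k(1+|x|)^{-\frac45}(1+P^{-\eta}|x|)^{-k}$. So the terms with $|r|>P^{5\eta}$ are negligible. Moreover, for squarefree $r_0$,
\[
\sum_{b\leqslant P^\eta}\frac1{b^2}\sum_{q\mid4b}\frac1{\sqrt q}\sum_{j\geqslant1}\Big|\hat\Psi_1\Big(\frac{r_0j^2}{qb^2}\Big)\Big|\ll\frac1{|r_0|^{\frac12}}\sum_{b\leqslant P^\eta}\sum_{q\mid4b}\frac1b\ll\frac{\log^2P}{|r_0|^{\frac12}} .
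\]
In \eqref{eq:dualsum} only $G_p$ depends on $p$. By \eqref{eq:gauss}, Lemma~\ref{lem:BV} and the prime number theorem, averaging over $p$ therefore replaces $G_p$ by $G^0$, with an acceptable error. For $x>0$,
\[
\sum_\pm\frac{1\pm i}2\hat\Psi_1(\pm x)=\int_\R\Psi_1(t)(\cos2\pi xt+\sin2\pi xt)\,dt=\frac1{2\pi i}\int_{(1/4)}\sum_\pm\tilde\Psi_1^\pm(w)\,4^wg^\pm(w)\,x^{w-1}\,dw .
\]
So the main term of the average of \eqref{eq:dualsum} is
\begin{equation}\label{eq:left}
\sum_{b\leqslant P^\eta}\frac1{2\pi i}\int_{(1/4)}\tilde\Psi_1(w)Q_b(w)b^{-2w}\,dw .
\end{equation}

We now remove the squares, among which the multiples of $p$ are negligible. For each $b$ they contribute
\[
\frac1{2\pi i}\int_{(1)}\tilde\Psi_1Z_b^\square\,b^{-2w}p^{w-\frac12}\,dw=\Res_{w=\frac12}\tilde\Psi_1Z_b^\square\,b^{-2w}+O(b^2p^{-\frac14}),
\]
since $Z_b^\square(w)$ is a combination of Hurwitz zeta functions modulo $2b$, evaluated at $2w$. By Lemma~\ref{lem:euler}, this residue is minus that of the integrand in \eqref{eq:left}. Removing the squares thus moves the contour in \eqref{eq:left} to $\Re w=\frac34$. On that line $Q_b(w)\ll b^\eps|w|^{O(1)}$ and $\tilde\Psi_0(w)\ll_kP^{-\eta/2}|w|^{-k}$. So we may extend the sum to all $b$, and replace $\Psi_1$ by $\Psi$, with error $O(P^{-\eta/3})$. Since $\sum_bQ_b(w)b^{-2w}=Q(w)$, the proposition follows.
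\end{proof}

\section{Irreducible cubic forms}\label{sec:irr}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Subtract \eqref{eq:red} from Proposition~\ref{prop:sum}, and insert Proposition~\ref{prop:sigma0}. The terms of size $p$ cancel. For every prime $p\geqslant5$ we obtain
\[
\frac1{\sqrt p}\sum_{f\text{ irreducible}}\lambda_f(p)\Psi\Big(\frac{D_f}p\Big)=\tilde\Phi(\tfrac56)\br-\Res_{w=\frac12}\tilde\Psi(Q+2S)-\frac{\Sigma_1(p)}{\sqrt p}+O(p^{-\frac1{20}}).
\]
Average over $p$, using the prime number theorem and Proposition~\ref{prop:sigma1}. By Proposition~\ref{prop:shape}, the main term is $\fR(\Psi)$.\qed

\begin{remark}\label{rem:uniform}
The proof uses \eqref{eq:decay} only for boundedly many $j$ and $k$, independently of $A$. Hence the implied constant is $O_A(1)$ times a fixed seminorm of $\Phi\in\cS$. For $\Phi_y$ with $y\leqslant1$ it is $O_{\Phi,A}(y^{-C})$, with $C$ absolute.
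\end{remark}

\begin{remark}
Every error term above saves a power of $P$, except those in the prime number theorem and in the range $D\leqslant U^{1/3}$ of Lemma~\ref{lem:BV}. A common zero-free half-plane $\Re s>1-c$ for Dirichlet $L$-functions, such as the one announced in \cite{QRH}, gives a power saving in both. It thus improves the error in Theorem~\ref{thm:main} to $O(P^{-\delta})$ for some $\delta>0$.
\end{remark}

\subsection{Anti-invariant weights --- Unconditional}

Let $\Phi\in\cS$ and $0<y\leqslant1$. We have $\widetilde{\Phi_y}(w)=y^{-w}\tilde\Phi(w)$ and $\cH\Phi_y(t)=y^{-1}\cH\Phi(t/y)$. Moving the contour to $\Re w=0$ gives
\begin{equation}\label{eq:expand}
y\,\fR(\Phi_y)=\tilde\Phi(\tfrac56)\br\;y^{\frac16}+y^{\frac12}\Pi(\log y)+O(y).
\end{equation}
The two entries of $R$ have poles of orders $3$ and $2$ at $\frac12$. So $\deg\Pi\leqslant2$, with equality if $\tilde\Phi^+(\frac12)\neq0$. The simple pole of $R$ at $1$ is cancelled by $\bH(1)=0$. Moving the contour to $\Re w=1$ therefore gives
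\begin{equation}\label{eq:small}
\fR(\cH\Phi_y)\ll1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For the first assertion, apply Theorem~\ref{thm:main} with $\Phi=\frac12\Psi$.

Let $\varphi(w)\coloneqq e^{w^2}/G(1-w)$. If $\tilde\Phi$ is $(\varphi,0)$ or $(0,\varphi)$, then $\tilde\Phi(w)$ and $\tilde\Phi(1-w)\bH(w)$ are entire and decay rapidly in vertical strips. So $\Phi_y-\cH\Phi_y$ is a real element of $\cS$, and it is anti-invariant by \eqref{eq:Psi}.

For $\tilde\Phi=(0,\varphi)$ and $y>0$, the restrictions of these weights to $t>0$ are multiples of the dilates of one function. Its Mellin transform is nonzero almost everywhere on $\Re w=\frac12$. By Wiener's theorem, they span a dense subspace of $L^2(0,\infty)$.

For $\tilde\Phi=(\varphi,0)$ we have $\varphi(\frac56)=0$ and $\varphi(\frac12)\neq0$. By \eqref{eq:expand} and \eqref{eq:small}, the weight $\Psi=\Phi_y-\cH\Phi_y$ has $|\fR(\Psi)|\asymp y^{-\frac12}\log^2y$ for small $y$. Fix such a $y$, so that $\fR(\Psi)\neq0$. A dyadic partition of unity gives $\Phi_1\in\cS$ with $\Phi_1\geqslant|\Psi|$. The weights $\Phi_1$ and $\Phi_1-\Psi$ are nonnegative, and their murmuration sums cannot both tend to $0$.
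\end{proof}

\subsection{All weights --- GRH}

\begin{proof}[Proof of Theorem \ref{thm:GRH}]
Apply Theorem~\ref{thm:main} to $\Phi_y$, with $A$ large in terms of $B$. By Remark~\ref{rem:uniform} and \eqref{eq:small},
\[
\fM_P(\Phi_y)=\fR(\Phi_y)+\fM_P(\cH\Phi_y)+O(1).
\]
Under GRH, $\sum_{p\leqslant x}\lambda_K(p)\log p\ll\sqrt x\log^2(x|d_K|)$ for every cubic field $K$ \cite[Thm.~5.15]{IK}. The terms with $p^2\mid D_f$ are negligible, and there are $O(X)$ orbits with $|D_f|\leqslant X$. The function $\cH\Phi$ satisfies \eqref{eq:decay}. So partial summation over $p$ gives
\[
\fM_P(\cH\Phi_y)\ll\frac1{yP}\sum_f\Big(\frac{|D_f|}{yP}\Big)^{-\frac15}\Big(1+\frac{|D_f|}{yP}\Big)^{-2}\log^2(P|D_f|)+1\ll\log^2P .
\]
Multiply by $y$ and use \eqref{eq:expand}.
\end{proof}

\end{document}
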